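\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
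\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\title[A Decomposition for the Hilbert Scheme of Three Points]{A Semi-orthogonal Decomposition of the Derived Category of the Hilbert Scheme of Three Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth quasi-projective variety of dimension $d\geq 2$ over a field of characteristic different from $2$ and $3$. It is proven that $\db(X^{[3]})$ has a semi-orthogonal decomposition into the equivariant category $\db_{S_3}(X^3)$, $d-2$ copies of $\db(X^2)$ and $\binom d2-1$ copies of $\db(X)$, as conjectured by Nikolov. The components are images of explicit Fourier--Mukai transforms, and they include Nikolov's sequence of length $\binom{d-3}{2}$. The restriction on the characteristic cannot be removed. The proof rests on a binary cubic form on $X^{[3]}$ whose scheme of roots is the nested Hilbert scheme $X^{[2,3]}$. A decomposition for generalized Kummer varieties follows as well.
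\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth variety of dimension $d$. If $d\leq 2$ or $n\leq 3$, the Hilbert scheme of points $X^{[n]}$ is a resolution of singularities of the symmetric product $X^{(n)}$ \cite[Sect.\ 7.2]{FG}. The quotient stack $[X^n/S_n]$ is a second smooth model of $X^{(n)}$, and one would like to compare the two derived categories.

In characteristic zero, this has been done for curves by Polishchuk and Van den Bergh \cite[Thm.\ B]{PV}, the category of the stack being the larger one. For surfaces, the two categories are equivalent by the theorems of Bridgeland--King--Reid and Haiman \cite{BKR,Hai}. For $n=2$ and $d\geq 2$, Krug, Ploog and Sosna \cite[Thm.\ 4.1(ii)]{KPS} proved
\[
\db(X^{[2]})=\left\langle (d-2)\cdot\db(X),\ \db_{S_2}(X^2)\right\rangle ,
\]
where $m\cdot\mathbf{C}$ stands for $m$ components equivalent to $\mathbf{C}$. For the remaining case $n=3$, Nikolov \cite[(3)]{Nik} conjectured that
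\begin{equation}\label{conjecture}
\db(X^{[3]})=\left\langle \db_{S_3}(X^3),\ (d-2)\cdot\db(X^2),\ \left(\binom d2-1\right)\cdot\db(X)\right\rangle,\qquad d\geq 2.
\end{equation}
For $X$ projective of dimension $d\geq 5$ over an algebraically closed field of characteristic zero, he constructed a semi-orthogonal sequence of $\binom{d-3}{2}$ copies of $\db(X)$ \cite[Thm.\ 1.2]{Nik}. These are supported on the Grassmannian bundle $\GG\subseteq X^{[3]}$ of \emph{planar} subschemes, i.e.\ of subschemes with a two-dimensional tangent space. The other components of \eqref{conjecture} and the question of fullness are left open in \cite{Nik}, where further work on the missing components is announced. Related results are the study of the motive of $X^{[3]}$ by Shen and Vial \cite{SV} and, for $X=\mathbb{C}^3$, the decompositions of categories of matrix factorizations attached to $X^{[n]}$ by P\u{a}durariu and Toda \cite{PT}.

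This paper proves \eqref{conjecture} in every dimension, without assuming that $X$ is projective, and over every field for which the formula can hold.

\begin{thm}[Thm.\ \ref{main} \& Prop.\ \ref{badchar} below]\label{intromain}
Let $X$ be a smooth quasi-projective variety of dimension $d\geq 2$ over a field $k$. A semi-orthogonal decomposition \eqref{conjecture} exists if and only if $\chara k\neq 2,3$. For $d\geq 5$, it can then be chosen so that its last $\binom{d-3}{2}$ components are the subcategories of \cite[Thm.\ 1.2]{Nik}.
\end{thm}

\subsection*{Structure of the paper}

Let $\cW$ be the quotient of the tautological algebra of rank three on $X^{[3]}$ by its unit. Multiplication in this algebra defines a cubic form on $\cW$. After the preliminaries of Section \ref{secprelim}, it is shown in Section \ref{seccubic} that this form vanishes identically exactly on $\GG$, and that its scheme of roots in the $\PP^1$-bundle $\PP(\cW)$ is the nested Hilbert scheme of pairs $Z'\subset Z$. There is a chain of smooth varieties
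\[
\PP(\cW)\supset Y_1=X^{[2,3]}\supset Y_2\supset Y_3\supset Y_4 .
\]
On $Y_2$ the residual point of $Z'$ in $Z$ lies on $Z'$, on $Y_3$ the support of $Z$ is a single point, and on $Y_4$ the subscheme $Z$ is planar. This gives three correspondences
\begin{center}
\begin{tikzcd}
Y_2 \arrow[r] \arrow[d] & X^{[3]} & Y_3 \arrow[r] \arrow[d] & X^{[3]} & Y_4 \arrow[r] \arrow[d] & X^{[3]}. \\
X^2 & & X & & X &
\end{tikzcd}
\end{center}
Section \ref{secphi} assigns one of them, together with a line bundle on it, to each Young diagram $\alpha=(a,b)$ with $2\leq a\leq d-1$. The resulting Fourier--Mukai transform is called $\Phi_\alpha$. The transforms along $Y_4$ are those of \cite[Thm.\ 1.2]{Nik}.

\begin{thm}[Thm.\ \ref{sequence} below]
Over any field, the functors $\Phi_\alpha$ are fully faithful. Their images form a semi-orthogonal sequence in $\db(X^{[3]})$ consisting of $d-2$ copies of $\db(X^2)$ and $\binom d2-1$ copies of $\db(X)$.
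\end{thm}

Section \ref{secpsi} identifies the complement of this sequence by means of a McKay type functor $\Psi$, defined by the normalization of $X^{[3]}$ in the function field of $X^3$.

\begin{thm}[Prop.\ \ref{mckay} \& Thm.\ \ref{main} below]
If $\chara k\neq 2,3$, the functor $\Psi:\db_{S_3}(X^3)\to\db(X^{[3]})$ is fully faithful, and its image is the left orthogonal of the images of the $\Phi_\alpha$.
\end{thm}

The order of the components in \eqref{conjecture} is then reached by mutations. As a consequence, the property of having a full exceptional collection passes from a complex projective manifold $X$ to $X^{[3]}$ (Corollary \ref{exceptional}). The last section extends the exceptional sequence of \cite[Thm.\ 1.4]{Nik} to a decomposition.

\begin{thm}[Thm.\ \ref{kummer} below]
Let $A$ be an abelian variety of dimension $d\geq2$ over an algebraically closed field of characteristic $\neq 2,3$, and let $N\subseteq A^3$ be the kernel of the summation. The derived category of the generalized Kummer variety $K_3(A)\subseteq A^{[3]}$ has a semi-orthogonal decomposition into $\db_{S_3}(N)$, $d-2$ copies of $\db(A)$ and $3^{2d}\bigl(\binom d2-1\bigr)$ exceptional objects.
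\end{thm}

The idea of the proof is that, locally over $X^{(3)}$, the category $\db(X^{[3]})$ is generated by the Schur functors $\Sigma^\alpha\cW^\vee$ with at most $d-1$ columns, and that $\Phi_\alpha(\cO)$ agrees with $\Sigma^\alpha\cW^\vee$ up to smaller terms in a suitable order. Removing one weight at a time by means of Koszul complexes is a technique from the theory of windows in geometric invariant theory \cite{DS,HL,BFK,SVdB}, although no result of that theory is used. The relation between algebras of rank three and binary cubic forms is classical. It goes back to Levi and Delone--Faddeev; see \cite{Mir,CE,GGS,Woo} for modern forms.

\subsection*{Notations and conventions}

The field $k$ is arbitrary until the end of Section \ref{secphi}. A variety is a geometrically integral quasi-projective $k$-scheme, and $X$ is a smooth variety of dimension $d\geq 2$. The bounded derived category of coherent sheaves is $\db(-)$, its equivariant version is $\db_G(-)$, and $\Hom^*(\cF,\cG)=\bigoplus_i\Hom(\cF,\cG[i])$. In a semi-orthogonal sequence there are no non-zero morphisms from right to left. A triangulated subcategory is \emph{thick} if it is closed under direct summands. Projective bundles and Grassmannians consist of quotients. Restrictions and pullbacks of vector bundles are often suppressed.

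\section{Preliminaries}\label{secprelim}

\subsection{Semi-orthogonal decompositions over a base}

In this subsection, $B$ is any quasi-projective $k$-scheme and $H$ is a projective $B$-scheme which is smooth over $k$. For $U\subseteq B$ open, the index $U$ denotes restriction to the preimage of $U$.

\begin{defi}\label{roof}
A \emph{roof over $B$} consists of
\begin{itemize}
\item morphisms $T\xleftarrow{v}V\xrightarrow{u}H$ of projective $B$-schemes, with $T$ finite over $B$ and smooth over $k$,
\item a finite group $G$ of order invertible in $k$, acting on $T$ and $V$ over $B$ so that $v$ is equivariant and $u$ is invariant,
\item an equivariant line bundle $\cK$ on $V$.
\end{itemize}
Its Fourier--Mukai transform is
\[
\Phi:\db_G(T)\longrightarrow\db(H),\qquad \cF\longmapsto \bigl(Ru_*(\cK\otimes Lv^*\cF)\bigr)^G .
\]
Put $\cR=\cO_T\otimes_k k[G]$ and $\cD=\Phi(\cR)\cong Ru_*\cK$.
\end{defi}

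The following criterion is of a standard type; compare \cite{BS}.

\begin{prop}\label{criterion}
Let $\Phi_1,\dots,\Phi_m$ be the transforms of roofs over $B$. Suppose that for all $U$ in an affine open cover of $B$,
\begin{enumerate}[(1)]
\item the maps $\End_{G_i}(\cR_{i,U})\to\Hom^*(\cD_{i,U},\cD_{i,U})$ induced by $\Phi_{i,U}$ are bijective,
\item $\Hom^*(\cD_{j,U},\cD_{i,U})=0$ for $i<j$.
\end{enumerate}
Then the $\Phi_i$ are fully faithful and $(\im\Phi_1,\dots,\im\Phi_m)$ is a semi-orthogonal sequence of admissible subcategories. It is full if for all these $U$, in addition,
\begin{enumerate}[(1)]
\setcounter{enumi}{2}
\item every $\cF\in\db(H_U)$ with $R\Gamma(H_U,\cF\otimes^L\cD_{i,U})=0$ for all $i$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a single roof. Bounded coherent complexes on $H$ and $T$ are perfect. Put $\Phi^L(\cF)=\bigl(Rv_*(\cK\otimes Lu^*\cF^\vee)\bigr)^\vee$. The projection formulas for $u$ and $v$ give
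\[
\Hom(\cF,\Phi(\cG))\cong \mathrm{H}^0\bigl(V,Lu^*\cF^\vee\otimes^L\cK\otimes^L Lv^*\cG\bigr)^G\cong\Hom_G(\Phi^L(\cF),\cG).
\]
So $\Phi^L$ is left adjoint to $\Phi$. Both functors and the adjunction commute with restriction to open subsets of $B$. Grothendieck duality provides the right adjoint $Rv_*(\cK^\vee\otimes u^!(-))$; here $u^!$ preserves bounded coherent complexes since $u$ is projective and $H$ is regular.

The scheme $T_U$ is smooth and affine, and $|G|$ is invertible. Hence equivariant coherent sheaves on $T_U$ have finite resolutions by equivariant vector bundles, and the latter are direct summands of sums of copies of the projective object $\cR_U$. Thus $\cR_U$ generates $\db_G(T_U)$ as a thick subcategory. By (1) and (2), the counits $\Phi_i^L\Phi_i\to\mathrm{id}$ are isomorphisms over $U$, and $\Phi_i^L\Phi_j$ vanishes over $U$ for $i<j$. Evaluated on any object, both statements can be checked on an open cover, so they hold globally. This proves the first claim.

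A semi-orthogonal sequence of admissible subcategories is full if its left orthogonal vanishes. An object $\cF$ of the left orthogonal satisfies $\Phi_i^L(\cF)=0$ for all $i$. Therefore $R\Gamma(H_U,\cF_U^\vee\otimes^L\cD_{i,U})=\RHom(\cF_U,\cD_{i,U})=0$, and (3) gives $\cF_U=0$ for all $U$.
\end{proof}

\begin{lemma}\label{reorder}
Let $\mathbf{C}=\langle\mathbf{A}_1,\dots,\mathbf{A}_m\rangle$ have admissible components and let $J\subseteq\{1,\dots,m\}$. For any enumeration $i_1,\dots,i_l$ of the complement of $J$, there is a decomposition
\[
\mathbf{C}=\bigl\langle\mathbf{A}'_{i_1},\dots,\mathbf{A}'_{i_l},(\mathbf{A}_j)_{j\in J}\bigr\rangle\quad\text{with}\quad \mathbf{A}'_i\cong\mathbf{A}_i .
\]
\end{lemma}

\begin{proof}
For every $j$, left mutation through $\mathbf{A}_j$ is an equivalence $\mathbb{L}:{}^\perp\mathbf{A}_j\to\mathbf{A}_j^\perp$, and
\[
\mathbf{C}=\langle\mathbf{A}_j^\perp,\mathbf{A}_j\rangle,\qquad
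\mathbf{A}_j^\perp=\langle\mathbf{A}_1,\dots,\mathbf{A}_{j-1},\mathbb{L}\mathbf{A}_{j+1},\dots,\mathbb{L}\mathbf{A}_m\rangle .
\]
An admissible subcategory of $\mathbf{C}$ is admissible in each full triangulated subcategory containing it. Hence the displayed components of $\mathbf{A}_j^\perp$ are admissible in $\mathbf{A}_j^\perp$, and the step can be repeated there. Split off the components indexed by $J$ from right to left, which leaves them unchanged, and then those indexed by $i_l,\dots,i_1$.
\end{proof}

Two known results on generation are needed for the proof of fullness.

\begin{lemma}[{\cite[Lemma 3.2.2]{VdB}}]\label{vdb}
Let $M$ be projective over a noetherian affine scheme, with fibres of dimension at most $m$. Let $\cO_M(1)$ be an ample and globally generated line bundle. If $\cF\in\db(M)$ satisfies $R\Gamma(M,\cF(-t))=0$ for $0\leq t\leq m$, then $\cF=0$.
\end{lemma}

\begin{lemma}\label{blowup}
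Let $\sigma:\widetilde M\to M$ be the blow-up of a smooth variety in a smooth subvariety $C$ of codimension $c\geq2$, with exceptional divisor $i:D\hookrightarrow\widetilde M$ and projection $r:D\to C$. If $\cF\in\db(\widetilde M)$ satisfies $R\sigma_*(\cF(sD))=0$ for $1\leq s\leq c-1$, then $\cF\cong i_*r^*\cG$ for some $\cG\in\db(C)$.
\end{lemma}

\begin{proof}
Put $\mathbf{B}_m=i_*r^*\db(C)\otimes\cO(mD)$. Orlov's formula (\cite{Orl}, see \cite{BS} for the generality used here) reads
\[
\db(\widetilde M)=\langle\mathbf{B}_{c-1},\dots,\mathbf{B}_1,L\sigma^*\db(M)\rangle .
\]
By assumption, $\cF((c-1)D)$ is right orthogonal to $L\sigma^*\db(M)\otimes\cO(mD)$ for $0\leq m\leq c-2$. Taking cones of $\cO((m-1)D)\to\cO(mD)$ shows that it is right orthogonal to $i_*r^*(\cE|_C)\otimes\cO(mD)$ for $1\leq m\leq c-2$ and all vector bundles $\cE$ on $M$. The $\cE|_C$ include all powers of an ample line bundle, so they generate $\db(C)$ as a thick subcategory. Thus $\cF((c-1)D)$ is right orthogonal to every component but the first one, and lies in $\mathbf{B}_{c-1}$.
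\end{proof}

\subsection{Nested Hilbert schemes of points}

From now on,
\[
H=X^{[3]},\qquad B=X^{(3)} .
\]
For $n\leq 3$, the Hilbert scheme $X^{[n]}$ is a smooth variety of dimension $nd$. The Hilbert--Chow morphism $X^{[n]}\to X^{(n)}$ is projective, and it is an isomorphism over the locus of distinct points \cite[Ch.\ 7]{FG}. The structure sheaf of a finite flat family $Z\subseteq X\times S$ is regarded as a locally free $\cO_S$-algebra $\cO_Z$. Let $\Xi\subseteq X\times X^{[2]}$ be the universal family, and let $\cM_2=\cO_\Xi/\cO_{X^{[2]}}$, a line bundle on $X^{[2]}$.

The scheme $X^{[n-1,n]}$ parametrizes families $Z'\subset Z$ of degrees $n-1$ and $n$. For such a pair over $S$, the ideal $\cJ=\ker(\cO_Z\to\cO_{Z'})$ is a line bundle on $S$. The action of $\cO_Z$ on it is a homomorphism $\cO_Z\to\cO_S$, which defines the \emph{residual point} $x:S\to X$. The next lemma is well known, cf.\ \cite{ES} and \cite[Sect.\ 6]{SV}.

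\begin{lemma}\label{nested}
\begin{enumerate}[(1)]
\item The morphism $\Xi=X^{[1,2]}\to X^2$ which sends $x\in Z'$ to the pair formed by $x$ and the residual point is the blow-up of the diagonal. Its exceptional divisor $E=\PP(\Omega_X)$ is the locus where $Z'$ is non-reduced, and $\cO_\Xi(-E)$ is the pullback of $\cM_2$.
\item The morphism $\sigma:X^{[2,3]}\to X\times X^{[2]}$ which sends $Z'\subset Z$ to the residual point and $Z'$ is the blow-up of the smooth subvariety $\Xi$ of codimension $d$. The ideal sheaf of its exceptional divisor is isomorphic to $\cJ$.
\item The line bundle $\cM_2$ is relatively ample and relatively globally generated over $X^{(2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $Z'$ and $x$ over $S$, a family $Z\supset Z'$ with residual point $x$ is the same as an invertible quotient $\cJ$ of the restriction of $\cI_{Z'}$ to the graph of $x$. So $X^{[n-1,n]}$ is the projectivization of the universal ideal sheaf on $X\times X^{[n-1]}$, with $\cO(1)=\cJ$. For $n=2$, this ideal defines the smooth diagonal. Its symmetric algebra is therefore its Rees algebra, and the projectivization is the blow-up. In particular $\Xi$ is smooth, so the same argument applies to $n=3$. For $n=2$, the splitting $\cO_{Z'}=\cO_S\oplus\cJ$ identifies $\cJ$ with the pullback of $\cM_2$. This proves (1) and (2).

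Relative ampleness can be tested after the finite surjection $\Xi\to X^{[2]}$, where it follows from (1). For $X'\subseteq X$ affine open, the functions on $X'$ generate $\cM_2$ on $(X')^{[2]}$. The sets $(X')^{(2)}$ cover $X^{(2)}$, which gives (3).
\end{proof}

\section{The cubic form on \texorpdfstring{$X^{[3]}$}{X[3]}}\label{seccubic}

Let $\cA$ be the tautological algebra of rank three on $H$ and let $\cW=\cA/\cO_H$, a vector bundle of rank two. The $\PP^1$-bundle $q:P=\PP(\cW)\to H$ carries the tautological sequence
\[
0\longrightarrow\cL\longrightarrow q^*\cW\longrightarrow\cM\longrightarrow0 .
\]
For integers $s,t$ and $a\geq b$, put
\[
\cO(s,t)=\cL^{-s}\otimes\cM^{-t},\qquad
\cE_{a,b}=\Sigma^{a,b}\cW^\vee=S^{a-b}(\cW^\vee)\otimes(\det\cW^\vee)^{b}=q_*\cO(a,b).
\]
The elementary facts about these bundles are collected in Appendix \ref{appendix}.

\subsection{Roots and zeros}

For a local section $w$ of $\cA$ with class $\overline w$ in $\cW$, the expression
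\[
f(\overline w)=\overline w\wedge\overline{w^2}\in\det\cW
\]
does not change when a scalar is added to $w$. It is homogeneous of degree three and compatible with base change, so it defines a section $f$ of
\[
\cN=S^3(\cW^\vee)\otimes\det\cW=\cE_{2,-1}.
\]
This section is non-zero since the algebra of three distinct geometric points is generated by one element. Evaluating $f$ on $\cL$ gives a non-zero section of $\cO(2,-1)$. Let $Y_1\subseteq P$ be its divisor and let $\pi=q|_{Y_1}$.

\begin{prop}\label{roots}
There is an isomorphism $Y_1\cong X^{[2,3]}$ over $H$ which identifies $\cL$ with $\cJ$ and $\cM$ with the pullback of $\cM_2$.
\end{prop}

\begin{proof}
An $S$-point of $P$ is a family $Z$ together with a subbundle $\cB\subseteq\cO_Z$ of rank two containing $1$. Let $1,w$ be a local basis of $\cB$. The point lies in $Y_1$ if and only if $w^2\in\cB$, that is, if and only if $\cB$ is a subalgebra.

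A subalgebra $\cB$ acts on the line bundle $\cO_Z/\cB$ through a homomorphism $\cB\to\cO_S$. The kernel is $\cJ=\{w\in\cO_Z: w\cO_Z\subseteq\cB\}$, which is an ideal of $\cO_Z$. Since $\cB=\cO_S\oplus\cJ$, the quotient $\cO_Z/\cJ$ is locally free of rank two and defines a family $Z'\subset Z$. Conversely, if $\cJ$ is the ideal of a family $Z'\subset Z$, then $\cB=\cO_S\oplus\cJ$ is a subalgebra with invertible quotient $\cO_Z/\cB=\cO_{Z'}/\cO_S$, on which $\cJ$ acts by zero. The two constructions are mutually inverse, and $\cL=\cB/\cO_S\cong\cJ$, $\cM=\cO_{Z'}/\cO_S$.
\end{proof}

Let $p:\GG=\GG(2,\Omega_X)\to X$ be the Grassmannian bundle, with tautological quotient $\cQ$.

\begin{prop}\label{zeros}
The zero scheme of the section $f$ of $\cN$ is the planar locus $\iota:\GG\hookrightarrow H$, and $\iota^*\cW\cong\cQ$. The Koszul complex $\wedge^\bullet\cN^\vee$ of $f$ is a resolution of $\iota_*\cO_\GG$.
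\end{prop}

\begin{proof}
Let $Z$ be a family over $S$ and let $1,w_1,w_2$ be a local basis of $\cO_Z$. After adding scalars to $w_1$ and $w_2$, one has $w_1w_2\in\cO_S$. Write $w_1^2\equiv c_1w_1-c_0w_2$ and $w_2^2\equiv c_3w_1-c_2w_2$ modulo $\cO_S$. Then
\[
f(\lambda\overline w_1+\mu\overline w_2)=-(c_0\lambda^3+c_1\lambda^2\mu+c_2\lambda\mu^2+c_3\mu^3)\,\overline w_1\wedge\overline w_2 .
\]
If $f$ vanishes on $S$, then $w_1^2$, $w_1w_2$ and $w_2^2$ are scalars. The identities $(w_1^2)w_2=(w_1w_2)w_1$ and $(w_2^2)w_1=(w_1w_2)w_2$ force them to be zero. So $w_1,w_2$ span an ideal of square zero complementary to $\cO_S$. There is only one such ideal, since $(w_1+\lambda)(w_2+\mu)=0$ implies $\lambda=\mu=0$. Hence it exists globally on $S$. Conversely, if such an ideal exists, then $f$ vanishes on $S$.

The zero scheme of $f$ thus parametrizes trivial square-zero extensions $\Spec(\cO_S\oplus\cQ)$, with $\cQ$ locally free of rank two, embedded in $X\times S$. Such an embedding is the same as a morphism $x:S\to X$ together with a surjection $x^*\Omega_X\to\cQ$. This is the functor of points of $\GG$. Finally $\dim\GG=3d-4$ and $\cN$ has rank four, so $f$ is a regular section on the smooth variety $H$.
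\end{proof}

\begin{rem}
In particular, the normal bundle of $\GG$ in $H$ is $S^3(\cQ^\vee)\otimes\det\cQ$. For $d\geq3$ and $\chara k=0$, this is part of \cite[Thm.\ 1.3]{Nik}.
\end{rem}

\subsection{Three correspondences}

Let $Y_2\subseteq Y_1$ be the exceptional divisor of $\sigma$, with its $\PP^{d-1}$-bundle projection $r:Y_2\to\Xi$. Put
\[
Y_0=P,\qquad Y_3=r^{-1}(E),\qquad Y_4=q^{-1}(\GG)=\PP(\cQ).
\]
The weights of $\cN$ are
\[
\nu_1=(2,-1),\quad\nu_2=(1,0),\quad\nu_3=(0,1),\quad\nu_4=(-1,2).
\]
Lemma \ref{nested} and Proposition \ref{roots} give $\cO_{Y_1}(-Y_2)\cong\cL|_{Y_1}$ and $\cO_{Y_2}(-Y_3)\cong\cM|_{Y_2}$. Hence there are exact sequences
\begin{equation}\label{divisors}
0\longrightarrow\cO_{Y_{j-1}}(\chi-\nu_j)\longrightarrow\cO_{Y_{j-1}}(\chi)\longrightarrow\cO_{Y_j}(\chi)\longrightarrow0,\qquad j=1,2,3,\quad\chi\in\mathbb{Z}^2 .
\end{equation}
The variety $Y_4$ parametrizes successive quotients $\Omega_X\to\cQ\to\cM$. It is therefore the $\PP^{d-2}$-bundle over $E=\PP(\Omega_X)$ associated to $\ker(\Omega_X\to\cM)$, and its tautological quotient is $\cL$. In terms of pairs $Z'\subset Z$, the projection $Y_4\to E$ remembers $Z'$.

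Write $u_j:Y_j\to H$ for the restriction of $q$, and consider the compositions
\[
v_2:Y_2\to\Xi\to X^2,\qquad v_3:Y_3\to E\to X,\qquad v_4:Y_4\to E\to X .
\]
The targets $T_2=X^2$ and $T_3=T_4=X$ are finite over $B$ via $(x,y)\mapsto2x+y$ and $x\mapsto3x$. Likewise, $X\times X^{[2]}$ is a $B$-scheme by addition of cycles. A check on geometric points shows that $\sigma$ and the $v_j$ are $B$-morphisms.

\begin{lemma}\label{acyclic}
For $j=2,3,4$ one has $Rv_{j*}\cO_{Y_j}=\cO_{T_j}$. Moreover, $Rv_{j*}\cO_{Y_j}(s,t)=0$ in each of the following cases.
\begin{enumerate}[(1)]
\item $j\in\{2,3\}$ and $1\leq s\leq d-1$.
\item $j=3$, $s=0$ and $1\leq t\leq d-1$.
\item $j=4$ and $1\leq s\leq d-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $v_j$ is a composition of projective bundles and smooth blow-ups, which gives the first claim. The bundle $\cO(s,t)$ has degree $-s$ on the fibres $\PP^{d-1}$ of $Y_2\to\Xi$ and $Y_3\to E$, and on the fibres $\PP^{d-2}$ of $Y_4\to E$. This proves (1) and (3). The direct image of $\cO_{Y_3}(0,t)$ on $E$ has degree $-t$ on the fibres $\PP^{d-1}$ of $E\to X$, which proves (2).
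\end{proof}

\begin{lemma}\label{fibres}
\begin{enumerate}[(1)]
\item No fibre of $r:Y_2\to\Xi$ is contained in $Y_4$.
\item The morphism $\pi:Y_1\to H$ is surjective, and it is finite and flat over $H\setminus\GG$.
\item Let $\chara k\neq3$ and let $z$ be a geometric point of $H\setminus\GG$. Then the morphism from the scheme-theoretic fibre $\pi^{-1}(z)$ to $Y_1$ does not factor through $Y_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibres of $r$ have dimension $d-1$, whereas the planar subschemes containing a given $Z'$ form a family of dimension at most $d-2$. This is (1). Every binary cubic form has a root, and over $H\setminus\GG$ the divisor $Y_1$ contains no fibre of $q$. This gives (2).

Let $z=[Z]$ be defined over an algebraically closed field $K$. Since $f$ does not vanish at $z$, there is an element $w$ such that $1,w,w^2$ is a basis of $\cO_Z$. So $\cO_Z=K[w]/(g)$ for a monic cubic $g$. Over the ring $R=K[\theta]/(g(\theta))$ there is a factorization $g(w)=(w-\theta)h(w)$. The family $Z'=\{h=0\}\subset Z_R$ is an $R$-point of $\pi^{-1}(z)$, with residual point $w=\theta$. It lies in $Y_2=\sigma^{-1}(\Xi)$ only if $h(\theta)=g'(\theta)$ is zero in $R$. This is not the case, as $g'$ is a non-zero polynomial of degree two.
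\end{proof}

\section{The functors \texorpdfstring{$\Phi_\alpha$}{Phi alpha}}\label{secphi}

Consider the sets of Young diagrams
\[
\Lambda=\{(a,b):0\leq b\leq a\leq d-1\},\qquad \Lambda^+=\{(a,b)\in\Lambda:a\geq2\},
\]
and write $|\alpha|=a+b$ for $\alpha=(a,b)$.

\begin{defi}
A diagram $\alpha=(a,b)\in\Lambda^+$ is called
\begin{itemize}
\item \emph{divisorial} if $b=0$,
\item \emph{planar} if $b\geq3$ and $a\leq d-2$,
\item \emph{punctual} otherwise.
\end{itemize}
Put $j=j(\alpha)=2$ in the divisorial case, $j=3$ in the punctual case and $j=4$ in the planar case. Define
\[
\Phi_\alpha:\db(T_j)\longrightarrow\db(H),\qquad\cF\longmapsto Ru_{j*}\bigl(\cO_{Y_j}(\alpha)\otimes Lv_j^*\cF\bigr),
\]
and let $\cD_\alpha=\Phi_\alpha(\cO_{T_j})=Rq_*\cO_{Y_j}(\alpha)$.
\end{defi}

These are transforms of roofs over $B$ with trivial group. The set $\Lambda^+$ has $\binom{d+1}{2}-3$ elements. The $d-2$ divisorial ones give functors with source $\db(X^2)$, and the other $\binom d2-1$ give functors with source $\db(X)$. If $d\geq 3$, then $\binom{d-3}{2}$ diagrams are planar and $3d-7$ are punctual. For planar $\alpha$, pushing forward along $\PP(\cQ)\to\GG$ shows that
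\begin{equation}\label{planarfunctor}
\Phi_\alpha(\cF)\cong\iota_*(\Sigma^\alpha\cQ^\vee\otimes p^*\cF).
\end{equation}
So the planar diagrams give exactly the functors of \cite[Thm.\ 1.2]{Nik}.

\subsection{The order on Young diagrams}

Put $\kappa(a,b)=a+\max\{b,1\}$. For $\alpha=(a,b)$ and $\beta=(a',b')$ in $\Lambda$, write
\[
\beta<\alpha\quad\text{if}\quad(\kappa(\beta),a',b')<(\kappa(\alpha),a,b)\ \text{ lexicographically}.
\]
Thus diagrams with two non-empty rows are ordered first by their size, and $(a,0)$ is inserted immediately before $(a,1)$. For large $d$ the order begins with
\[
(0,0),\,(1,0),\,(1,1),\,(2,0),\,(2,1),\,(2,2),\,(3,0),\,(3,1),\,(3,2),\,(4,0),\,(4,1),\,(3,3),\dots
\]
Let $\Lambda_{<\alpha}=\{\beta\in\Lambda:\beta<\alpha\}$. Saturated sets of weights are defined in Appendix \ref{appendix}.

\begin{lemma}\label{order}
Let $\alpha=(a,b)\in\Lambda^+$ and $\beta=(a',b')\in\Lambda$.
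\begin{enumerate}[(1)]
\item The set $\Lambda_{<\alpha}$ is saturated and contains $(0,0)$, $(1,0)$ and $(1,1)$.
\item Let $|\beta|<|\alpha|$. If $a'\leq a$, or if $a'=a+1$ and $b\geq3$, then $\beta<\alpha$.
\item If $\alpha$ is not planar and $\beta<\alpha$, then either $a'<a$, or $a'=a$ and $b'<b$.
\item If $\alpha$ is planar and $\beta<\alpha$, then $a'<a$ or $|\beta|<|\alpha|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replacing $(a',b')$ by $(a'-1,b'+1)$ does not increase $\kappa$ and lowers the first entry. The three listed diagrams have $\kappa\leq2$, while $\kappa(\alpha)\geq3$.

(2) One has $\kappa(\beta)\leq|\beta|+1\leq|\alpha|\leq\kappa(\alpha)$. If $a'\leq a$, then $(a',b')$ is lexicographically smaller than $(a,b)$, so $\beta<\alpha$. In the other case, $\kappa(\beta)=\max\{|\beta|,a+2\}<|\alpha|$.

(3) Suppose that $a'>a$. Then $a\leq d-2$, hence $b\leq2$. It follows that $\kappa(\beta)\geq a+2\geq\kappa(\alpha)$ and $\beta>\alpha$. If $a'=a$ and $b'\geq b$, then clearly $\beta\geq\alpha$.

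(4) Here $|\beta|\leq\kappa(\beta)\leq\kappa(\alpha)=|\alpha|$. If equality holds throughout, then $a'\leq a$, and $a'=a$ would imply $\beta=\alpha$.
\end{proof}

\subsection{An auxiliary lemma}

Let $\mathbf{E}_{<\alpha}\subseteq\db(H)$ be the thick subcategory generated by the bundles $\cE_\beta$ with $\beta\in\Lambda_{<\alpha}$. Applying $Rq_*$ to the restriction map $\cO_P(\alpha)\to\cO_{Y_j}(\alpha)$, where $j=j(\alpha)$, gives a morphism
\[
e_\alpha:\cE_\alpha\longrightarrow\cD_\alpha .
\]

\begin{lemma}\label{auxiliary}
Let $\alpha\in\Lambda^+$ and $j=j(\alpha)$, and let $U\subseteq B$ be affine open.
\begin{enumerate}[(1)]
\item The cone of $e_\alpha$ lies in $\mathbf{E}_{<\alpha}$.
\item $\Hom^*(\cF_U,\cD_{\alpha,U})=0$ for all $\cF\in\mathbf{E}_{<\alpha}$.
\item The map $\cO(T_{j,U})\to\Hom^*(\cE_{\alpha,U},\cD_{\alpha,U})$, $g\mapsto\Phi_{\alpha,U}(g)\circ e_\alpha$, is bijective.
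\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha=(a,b)$.

(1) Suppose first that $j\in\{2,3\}$. By \eqref{divisors}, the kernel of $\cO_P(\alpha)\to\cO_{Y_j}(\alpha)$ lies in the triangulated subcategory of $\db(P)$ generated by the line bundles $\cO(s,t)$ with
\[
(s,t)=\alpha-\sum_{i\in J}\nu_i,\qquad\emptyset\neq J\subseteq\{1,\dots,j\}.
\]
Recall that $a\geq2$ and that $\nu_3$ occurs only if $b\geq1$. Therefore
\[
-1\leq a-3\leq s\leq a,\qquad0\leq t\leq b+1\leq a+1,\qquad s+t<|\alpha| .
\]
By Corollary \ref{box} with $m=a$ and Lemma \ref{order}(2), all these $Rq_*\cO(s,t)$ lie in $\mathbf{E}_{<\alpha}$.

If $j=4$, then $e_\alpha$ is the restriction map $\cE_\alpha\to\iota_*\iota^*\cE_\alpha$. By Proposition \ref{zeros}, its kernel is resolved by the bundles $\cE_\alpha\otimes\wedge^i\cN^\vee$ with $1\leq i\leq4$. A weight of $\wedge^i\cN$ is a sum of $i$ distinct elements of $\{\nu_1,\dots,\nu_4\}$. Its entries lie between $-1$ and $3$ and add up to $i$. Hence the dominant weights $(a',b')$ of $\cE_\alpha\otimes\wedge^i\cN^\vee$ satisfy
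\[
0\leq b-3\leq b'\leq a'\leq a+1\leq d-1,\qquad a'+b'=|\alpha|-i .
\]
They belong to $\Lambda_{<\alpha}$ by Lemma \ref{order}(2). This set is saturated, so Lemma \ref{saturated} applies.

(2) and (3). Let $\beta=(a',b')\in\Lambda$ with $\beta\leq\alpha$, and put $\cG_\beta=u_j^*\cE_\beta^\vee\otimes\cO_{Y_j}(\alpha)$. Then
\[
\RHom(\cE_{\beta,U},\cD_{\alpha,U})=R\Gamma(T_{j,U},Rv_{j*}\cG_\beta).
\]
Under this identification, $e_\alpha$ is the section of $\cG_\alpha$ given by the evaluation map $q^*\cE_\alpha\to\cO(\alpha)$. It has to be shown that this section induces an isomorphism $\cO_{T_j}\cong Rv_{j*}\cG_\alpha$, and that $Rv_{j*}\cG_\beta=0$ for $\beta<\alpha$.

By Lemma \ref{bott}(2), $\cG_\beta$ has a filtration with factors
\[
\cO_{Y_j}(a-a'+i,\;b-b'-i),\qquad0\leq i\leq a'-b',
\]
the factor with $i=0$ being a subbundle. The first entry of every factor is at most $a$. It is thus at most $d-1$, and at most $d-2$ if $j=4$. By Lemma \ref{acyclic}, the functor $Rv_{j*}$ annihilates every factor whose first entry is positive. By Lemma \ref{order}(3) and (4), the following cases cover all $\beta\leq\alpha$.

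\begin{itemize}
\item $a'<a$. All first entries are positive, so $Rv_{j*}\cG_\beta=0$.
\item $\beta=\alpha$. Only the factor with $i=0$ contributes. It is the subbundle $\cO_{Y_j}$ spanned by the evaluation map, and $Rv_{j*}\cO_{Y_j}=\cO_{T_j}$.
\item $\alpha$ is not planar, $a'=a$ and $b'<b$. Then $b\geq1$, so $j=3$. The only remaining factor is $\cO_{Y_3}(0,b-b')$, which is annihilated by Lemma \ref{acyclic}(2).
\item $\alpha$ is planar and $|\beta|<|\alpha|$. Here $Rv_{4*}\cG_\beta=Rp_*\iota^*(\cE_\beta^\vee\otimes\cE_\alpha)$. The dominant weights of $\cE_\beta^\vee\otimes\cE_\alpha$ lie in the saturated set
\[
\{(s,t):t\leq s\leq d-2,\ s+t>0\}.
\]
Each element of this set has $1\leq s\leq d-2$, so $Rp_*\iota^*\cE_{s,t}=Rv_{4*}\cO_{Y_4}(s,t)=0$. Lemma \ref{saturated} now gives $Rv_{4*}\cG_\beta=0$. \qedhere
\end{itemize}
\end{proof}

\subsection{Fully faithfulness and orthogonality}

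\begin{thm}\label{sequence}
Over any field, the functors $\Phi_\alpha$ with $\alpha\in\Lambda^+$, listed in decreasing order, satisfy conditions (1) and (2) of Proposition \ref{criterion} for every affine open $U\subseteq B$. In particular, they are fully faithful and their images form a semi-orthogonal sequence of admissible subcategories of $\db(X^{[3]})$.
\end{thm}

\begin{proof}
Consider the maps
\[
\cO(T_{j,U})\xrightarrow{\ \Phi_{\alpha,U}\ }\Hom^*(\cD_{\alpha,U},\cD_{\alpha,U})\xrightarrow{\ -\circ e_\alpha\ }\Hom^*(\cE_{\alpha,U},\cD_{\alpha,U}).
\]
The second one is bijective by parts (1) and (2) of Lemma \ref{auxiliary}, and the composition is bijective by part (3). So the first map is bijective.

Let $\beta<\alpha$ in $\Lambda^+$. Both $\cE_\beta$ and the cone of $e_\beta$ lie in $\mathbf{E}_{<\alpha}$, hence so does $\cD_\beta$. Lemma \ref{auxiliary}(2) yields $\Hom^*(\cD_{\beta,U},\cD_{\alpha,U})=0$.
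\end{proof}

\section{The equivariant component and fullness}\label{secpsi}

From now on $\chara k\neq2,3$, except in Proposition \ref{badchar}.

\subsection{The functor \texorpdfstring{$\Psi$}{Psi}}

Let $u:I\to H$ be the normalization of $H$ in the function field of $X^3$. It is a finite morphism, and $S_3$ acts on $I$ over $H$. Since $X^3$ is finite over $B$ and $I$ is normal, there is an equivariant $B$-morphism $v:I\to X^3$. Define
\[
\Psi:\db_{S_3}(X^3)\longrightarrow\db(H),\qquad\cF\longmapsto(u_*Lv^*\cF)^{S_3}\otimes\det\cW^\vee .
\]
This is the transform of a roof over $B$ with $\cK=u^*\det\cW^\vee$. The associated objects of Definition \ref{roof} are
\[
\cR=\cO_{X^3}\otimes_kk[S_3],\qquad\cD_\Psi=\cP\otimes\det\cW^\vee,\qquad\text{where }\ \cP=u_*\cO_I .
\]
The sheaf $\cP$ plays the role of Haiman's Procesi bundle \cite{Hai}. It can be computed from the exact triangles
\begin{equation}\label{triangle}
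Rq_*\cO(s-2,t+1)\longrightarrow Rq_*\cO(s,t)\longrightarrow R\pi_*\cO_{Y_1}(s,t)
\end{equation}
which result from \eqref{divisors}.

\begin{lemma}\label{pushforward}
There are isomorphisms
\[
R\pi_*\cO_{Y_1}\cong\cO_H\oplus\cW,\quad R\pi_*\cO_{Y_1}(1,1)\cong\det\cW^\vee\oplus\cW^\vee,\quad R\pi_*\cO_{Y_1}(1,-1)\cong\cE_{1,-1}.
\]
The complex $R\pi_*\cO_{Y_1}(0,-1)=\pi_*\cM$ is a vector bundle, and there is an exact sequence
\begin{equation}\label{piM}
0\longrightarrow\cW\longrightarrow\pi_*\cM\longrightarrow\det\cW\longrightarrow0 .
\end{equation}
Moreover, $\cP\cong\cO_H\oplus\cW\oplus\pi_*\cM$. In particular, $u$ is flat, and $\cD_\Psi$ generates the same thick subcategory of $\db(H)$ as $\cE_{0,0}$, $\cE_{1,0}$ and $\cE_{1,1}$.
\end{lemma}

\begin{proof}
Lemma \ref{bott}(1) gives
\[
Rq_*\cO(-2,1)=\cW[-1],\qquad Rq_*\cO(-2,0)=\det\cW[-1],\qquad Rq_*\cO(-1,0)=0 .
\]
Inserting these into \eqref{triangle} proves \eqref{piM} and the third isomorphism. It also shows that $R\pi_*\cO_{Y_1}$ is a locally free algebra of rank three whose quotient by $\cO_H$ is $\cW$. One third of the trace splits off $\cO_H$. This is the first isomorphism, and the second one is its twist by $\det\cW^\vee$.

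Let $\widetilde Y=Y_1\times_{X^{[2]}}\Xi$. As a flat double cover of the smooth variety $Y_1$, it is Cohen--Macaulay and all its components dominate $Y_1$. Over $Y_1\setminus Y_2$ it is isomorphic to an open subset of $X\times\Xi$. Over the locus where $Z'$ is reduced, it is \'etale over $Y_1$. So $\widetilde Y$ is irreducible, birational to $X^3$ over $B$, and smooth outside the preimage of $Y_3$, which has codimension two. By Serre's criterion it is normal. Hence $I$ is the Stein factorization of $\widetilde Y\to H$.

Since $2$ is invertible, the direct image of $\cO_{\widetilde Y}$ on $Y_1$ is $\cO_{Y_1}\oplus\cM$. Thus $\cP\cong\pi_*\cO_{Y_1}\oplus\pi_*\cM$. Together with \eqref{piM}, this shows that $\cP$ generates the same thick subcategory as $\cO_H$, $\cW$ and $\det\cW$. Twisting by $\det\cW^\vee$ gives the last claim.
\end{proof}

\begin{prop}\label{mckay}
The functor $\Psi$ satisfies condition (1) of Proposition \ref{criterion} for every affine open $U\subseteq B$. In particular, it is fully faithful.
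\end{prop}

\begin{proof}
The first step is to show that
\begin{equation}\label{vanishing}
\mathrm{H}^i(Y_{1,U},\cO(s,t))=0\qquad\text{for }i>0,\ s\in\{0,1\},\ t\in\{-1,0,1\}.
\end{equation}
Since $\cO_{Y_1}(1,0)=\cO(Y_2)$ and the centre of $\sigma$ has codimension $d\geq2$, one has $R\sigma_*\cO_{Y_1}(s,t)=\cO_X\boxtimes\cM_2^{-t}$. By the trace splitting, this is a direct summand of the direct image of $\cO_X\boxtimes\cO_\Xi(tE)$ under the double cover $X\times\Xi\to X\times X^{[2]}$. The derived direct image of $\cO_\Xi(tE)$ on $X^2$ is a sheaf, namely $\cO_{X^2}$ for $t=0,1$ and the ideal of the diagonal for $t=-1$. As $X^3_U$ is affine, \eqref{vanishing} follows.

By \eqref{vanishing} and Lemma \ref{pushforward}, the bundles
\[
\cO_H,\quad\cW,\quad\cW^\vee,\quad\det\cW^\vee,\quad\pi_*\cM,\quad\cW^\vee\otimes\cW\cong\cO_H\oplus\cE_{1,-1}
\]
have no higher cohomology on $H_U$. By \eqref{piM}, neither has $\det\cW$. The bundle $\cP$ is filtered by $\cO_H$, $\cW$, $\cW$ and $\det\cW$, so $\cP^\vee\otimes\cP$ is filtered by the bundles just listed. Hence $\Hom^*(\cD_{\Psi,U},\cD_{\Psi,U})$ is concentrated in degree zero.

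Let $U^\circ\subseteq U$ be the locus of three distinct points, and consider the commutative square
\begin{center}
\begin{tikzcd}
\End_{S_3}(\cR_U) \arrow[r] \arrow[d] & \End(\cD_{\Psi,U}) \arrow[d] \\
\End_{S_3}(\cR_{U^\circ}) \arrow[r] & \End(\cD_{\Psi,U^\circ}).
\end{tikzcd}
\end{center}
The left map is bijective since the big diagonal has codimension $d\geq2$ in $X^3$. Over $U^\circ$, the morphism $v$ is an isomorphism and $u$ is an $S_3$-torsor, so the bottom map is bijective by descent. The right map is injective since $\cD_\Psi$ is a vector bundle on the integral scheme $H$. It follows that the top map is bijective.
\end{proof}

\subsection{Fullness}

\begin{prop}\label{generation}
Let $U\subseteq B$ be affine open and let $\cF\in\db(H_U)$. If $R\Gamma(H_U,\cF\otimes\cE_\beta)=0$ for all $\beta\in\Lambda$, then $\cF=0$.
\end{prop}

\begin{proof}
All schemes are restricted to $U$, and the index is omitted. Put $\cF'=L\pi^*\cF$. Let $1\leq s\leq d-1$ and $0\leq t\leq d-1$. Corollary \ref{box} with $m=d-1$ applies to both $(s,t)$ and $(s-2,t+1)$. By \eqref{triangle}, the complex $R\pi_*\cO_{Y_1}(s,t)$ therefore lies in the triangulated subcategory generated by the $\cE_\beta$ with $\beta\in\Lambda$. The projection formulas for $\sigma$ and $\pi$ give
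\[
R\Gamma\bigl(X\times X^{[2]},R\sigma_*(\cF'(sY_2))\otimes\cM_2^{-t}\bigr)
=R\Gamma\bigl(H,\cF\otimes^LR\pi_*\cO_{Y_1}(s,t)\bigr)=0 .
\]
The preimage of $U$ in $X\times X^{(2)}$ is affine, and $X\times X^{[2]}\to X\times X^{(2)}$ is projective with fibres of dimension at most $d-1$. By Lemma \ref{nested}(3) and Lemma \ref{vdb}, it follows that $R\sigma_*(\cF'(sY_2))=0$ for $1\leq s\leq d-1$. Lemma \ref{blowup} now shows that
\begin{equation}\label{shape}
L\pi^*\cF\cong i_*r^*\cG\qquad\text{for some }\cG\in\db(\Xi),
\end{equation}
where $i:Y_2\hookrightarrow Y_1$ is the inclusion.

Suppose that a geometric point $z$ of $H\setminus\GG$ lies in the support of a cohomology sheaf $\cH^l(\cF)$. By Lemma \ref{fibres}(2), $\cH^l(\cF')$ agrees with $\pi^*\cH^l(\cF)$ over $H\setminus\GG$. Its pullback to the scheme-theoretic fibre $\pi^{-1}(z)$ is thus free of positive rank. By \eqref{shape}, this free module is annihilated by the ideal of $Y_2$. So $\pi^{-1}(z)\to Y_1$ factors through $Y_2$, contradicting Lemma \ref{fibres}(3).

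Hence $\supp\cF\subseteq\GG$. Comparing supports in \eqref{shape} gives
\[
r^{-1}(\supp\cG)=\pi^{-1}(\supp\cF)\subseteq Y_4 .
\]
By Lemma \ref{fibres}(1), the left hand side is empty. Since $\pi$ is surjective, $\cF=0$.
\end{proof}

\begin{thm}[Thm.\ \ref{intromain}]\label{main}
Let $X$ be a smooth quasi-projective variety of dimension $d\geq2$ over a field of characteristic $\neq2,3$. Let $\alpha_1>\dots>\alpha_m$ be the elements of $\Lambda^+$. Then
\begin{equation}\label{explicit}
\db(X^{[3]})=\bigl\langle\im\Phi_{\alpha_1},\dots,\im\Phi_{\alpha_m},\im\Psi\bigr\rangle
\end{equation}
is a semi-orthogonal decomposition into admissible subcategories, and all functors in it are fully faithful. Moreover, there is a decomposition of the form \eqref{conjecture} which ends with the subcategories $\im\Phi_\alpha$ for $\alpha$ planar.
\end{thm}

\begin{proof}
The conditions of Proposition \ref{criterion} are verified for every affine open $U\subseteq B$. Condition (1) holds by Theorem \ref{sequence} and Proposition \ref{mckay}. Condition (2) holds among the $\Phi_\alpha$ by Theorem \ref{sequence}. By Lemma \ref{pushforward} and Lemma \ref{order}(1), the object $\cD_\Psi$ lies in $\mathbf{E}_{<\alpha}$ for every $\alpha\in\Lambda^+$. So $\Hom^*(\cD_{\Psi,U},\cD_{\alpha,U})=0$ by Lemma \ref{auxiliary}(2).

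The thick subcategory generated by $\cD_\Psi$ and the $\cD_\alpha$ contains $\cE_{0,0}$, $\cE_{1,0}$ and $\cE_{1,1}$ by Lemma \ref{pushforward}. By Lemma \ref{auxiliary}(1) and induction along the order, it contains $\cE_\beta$ for all $\beta\in\Lambda$. Condition (3) thus follows from Proposition \ref{generation}. This proves \eqref{explicit}.

The last claim is Lemma \ref{reorder}, with $J$ the set of planar diagrams. These occur in order of non-increasing size, as in \cite{Nik}, and the corresponding functors are given by \eqref{planarfunctor}.
\end{proof}

\begin{exa}
For $d=2$, the set $\Lambda^+$ is empty and $\Psi$ is an equivalence, in accordance with \cite{BKR,Hai}. For a threefold, \eqref{explicit} reads
\[
\db(X^{[3]})=\bigl\langle\Phi_{2,2}\,\db(X),\ \Phi_{2,1}\,\db(X),\ \Phi_{2,0}\,\db(X^2),\ \Psi\,\db_{S_3}(X^3)\bigr\rangle .
\]
\end{exa}

The next observation completes the proof of Theorem \ref{intromain}.

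\begin{prop}\label{badchar}
If $\chara k\in\{2,3\}$, there is no fully faithful exact functor $\db_{S_3}(X^3)\to\db(X^{[3]})$.
\end{prop}

\begin{proof}
Let $x$ be a closed point of the small diagonal of $X^3$, and let $S_3$ act trivially on the skyscraper sheaf $k(x)$. Then $\Hom^*_{S_3}(\cO_{X^3},k(x))$ is the group cohomology $\mathrm{H}^*(S_3,k(x))$. It is non-zero in infinitely many degrees, since $\chara k$ divides $|S_3|$. On the smooth variety $X^{[3]}$, every $\Hom^*(\cF,\cG)$ is bounded.
\end{proof}

In these two characteristics the sequence of Theorem \ref{sequence} still exists. Its complement is not described here.

\begin{cor}\label{exceptional}
Let $X$ be a smooth complex projective variety of dimension $d\geq 2$ with a full exceptional collection of length $e$. Then $X^{[3]}$ has a full exceptional collection of length
\[
\binom e3+d\,e(e-1)+\binom{d+1}{2}e .
\]
\end{cor}

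\begin{proof}
The category $\db(X^2)$ has a full exceptional collection of length $e^2$. By \cite{Ela} and \cite[Sect.\ 4]{KS}, the category $\db_{S_3}(X^3)$ has one indexed by the $e$-tuples of partitions of total size three. There are $\binom e3+2e(e-1)+3e$ such tuples. Insert these collections into \eqref{explicit}.
\end{proof}

\section{Application to generalized Kummer varieties}

Let $k$ be algebraically closed of characteristic $\neq2,3$, and let $X=A$ be an abelian variety of dimension $d\geq2$. Summation defines a morphism $B=A^{(3)}\to A$. For a $B$-scheme $V$, let $V_0$ be its fibre over $0\in A$. The generalized Kummer variety is $K_3(A)=H_0$, and $N=(A^3)_0$. As in \cite[Sect.\ 5]{Nik}, the functors are restricted to these fibres.

\begin{thm}\label{kummer}
There is a semi-orthogonal decomposition
\[
\db(K_3(A))=\left\langle\db_{S_3}(N),\ (d-2)\cdot\db(A),\ 3^{2d}\left(\binom d2-1\right)\cdot\db(\Spec k)\right\rangle .
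\]
\end{thm}

\begin{proof}
Let $V$ be one of the smooth varieties $H$, $A^3$, $Y_j$, $T_j$. Translation by $x\in A$ acts on $V$ and covers translation by $3x$ on $A$. So the base change of $V\to A$ along the \'etale cover $3:A\to A$ is the projection $V_0\times A\to A$. Hence $V$ is flat over $A$ and $V_0$ is smooth. The scheme $I$ is flat over $A$ as well, being flat over $H$. The roofs defining $\Psi$ and the $\Phi_\alpha$ therefore restrict to roofs over $B_0$. By Tor-independent base change, their transforms commute with derived restriction to the fibres. In particular, the objects of Definition \ref{roof} for the restricted roofs are the $Li^*\cD$, where $i:H_0\hookrightarrow H$ and $\cD$ runs through $\cD_\Psi$ and the $\cD_\alpha$.

Let $\Spec C$ be an affine neighbourhood of $0\in A$, and let $U\subseteq B$ be an affine open subset of its preimage. The corresponding sets $U_0$ cover $B_0$. For $\cF,\cG\in\db(H_U)$, flatness and the projection formula give
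\[
\RHom(Li^*\cF,Li^*\cG)\cong\RHom(\cF,\cG)\otimes^L_Ck .
\]
For each of the roofs, the algebra $\End_G(\cR_U)$ is flat over $C$, and its fibre over $0$ is the corresponding algebra of the restricted roof. So conditions (1) and (2) of Proposition \ref{criterion}, which were verified in the proof of Theorem \ref{main}, pass from $U$ to $U_0$. The same holds for condition (3), because $R\Gamma(\cF\otimes^LLi^*\cD)=R\Gamma(i_*\cF\otimes^L\cD)$ for a complex $\cF$ over $U_0$.

Consequently, $\db(K_3(A))$ decomposes into $\db_{S_3}(N)$, $d-2$ copies of $\db((T_2)_0)$ and $\binom d2-1$ copies of $\db((T_3)_0)$. Here $(T_2)_0=\{(x,y):2x+y=0\}\cong A$, and $(T_3)_0=(T_4)_0$ consists of the $3^{2d}$ reduced points of order dividing three. Lemma \ref{reorder} puts the components into the stated order.
\end{proof}

\appendix

\section{Schur functors in rank two}\label{appendix}

This appendix uses the notation from the beginning of Section \ref{seccubic} and is valid in every characteristic. A finite-dimensional representation of $\GL_2$ has an associated vector bundle on $H$, normalized so that the standard representation gives $\cW^\vee$. This construction is exact and commutes with tensor operations. By the \emph{weights} of such a bundle, those of the representation are meant. For instance, $\cE_{a,b}$ has the weights $(a-i,b+i)$ with $0\leq i\leq a-b$.

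A weight $(a,b)$ is \emph{dominant} if $a\geq b$. A set $\Theta$ of dominant weights is \emph{saturated} if $(a,b)\in\Theta$ and $a-b\geq2$ imply $(a-1,b+1)\in\Theta$.

\begin{lemma}\label{bott}
\begin{enumerate}[(1)]
\item For all integers $s,t$,
\[
Rq_*\cO(s,t)\cong\begin{cases}\cE_{s,t},&s\geq t,\\0,&s=t-1,\\ \cE_{-s-1,1-t}^\vee[-1],&s\leq t-2.\end{cases}
\]
In the last case, the bundle $\cE_{-s-1,1-t}^\vee$ has the same weights as $\cE_{t-1,s+1}$.
\item The bundle $q^*\cE_{a,b}$ has a filtration with factors $\cO(a-i,b+i)$, $0\leq i\leq a-b$. The factor with $i=0$ is the quotient given by the evaluation map $q^*\cE_{a,b}\to\cO(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
One has $\cO(1,1)=q^*\det\cW^\vee$, and $\cO(1,0)=\cL^{-1}$ is the tautological quotient of $q^*\cW^\vee$ on $P\cong\PP(\cW^\vee)$. The first two cases of (1) are the cohomology of a $\PP^1$-bundle. The third one follows by relative Serre duality, since $\omega_q=\cO(-1,1)$. For (2), take symmetric powers of $0\to\cO(0,1)\to q^*\cW^\vee\to\cO(1,0)\to0$ and twist by $\cO(b,b)$.
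\end{proof}

\begin{lemma}\label{saturated}
Let $\Theta$ be saturated. If all dominant weights of a representation belong to $\Theta$, then the associated bundle lies in the triangulated subcategory of $\db(H)$ generated by the $\cE_\beta$ with $\beta\in\Theta$.
\end{lemma}

\begin{proof}
Simple representations of $\GL_2$ are classified by their highest weights \cite[II.2]{Jan}. It suffices to treat the simple representation of highest weight $(a,b)\in\Theta$. It occurs exactly once as a composition factor of the representation defining $\cE_{a,b}$. The other factors have dominant highest weights $(a-i,b+i)$ with $i\geq1$, and these belong to $\Theta$. Induction on $a-b$ finishes the proof.
\end{proof}

\begin{cor}\label{box}
Let $-1\leq s\leq m$ and $0\leq t\leq m+1$. Then $Rq_*\cO(s,t)$ lies in the triangulated subcategory generated by the $\cE_{a,b}$ with $0\leq b\leq a\leq m$ and $a+b=s+t$.
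\end{cor}

\begin{proof}
These pairs $(a,b)$ form a saturated set. It contains $(s,t)$ if $s\geq t$, and it contains $(t-1,s+1)$ if $s\leq t-2$. Apply Lemma \ref{bott}(1) and Lemma \ref{saturated}.
\end{proof}

\end{document}
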